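\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\eps{\varepsilon}

\title[Strong threshold solutions]{Strong threshold solutions of a semilinear\\
 parabolic equation via comparison of concentrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Quittner's characterization of radially nonincreasing
strong threshold solutions of $u_t-\Delta u=u^p$ in $\R^n$.
The zero number arguments of the original proof are replaced by
one convexity inequality in the variation-of-constants formula.
We also give self-contained proofs of the two accompanying theorems
on initial data decaying like $|x|^{-2/(p-1)}$.
\end{abstract}

\maketitle

%------------------------------------------------------------------
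\section{Introduction} \label{sec-intro}

Let $p>p_F:=1+2/n$, and let $BC^+$ be the set of nonnegative bounded
continuous functions on $\R^n$. For $u_0\in BC^+$, the problem
\begin{equation} \label{Fuj}
\left\{\quad\begin{aligned}
u_t-\Delta u &= u^p, &\qquad& x\in\R^n,\ t>0, \\
u(x,0) &= u_0(x), &\qquad& x\in\R^n,
\end{aligned}\right.
\end{equation}
has a unique maximal classical solution. We write $T(u_0)$ for its existence
time. Both $T(u_0)=\infty$ and $T(u_0)<\infty$ occur for positive data.
Following Quittner \cite{Q17}, we call the solution of \eqref{Fuj} a
{\bf strong threshold solution} if every $\phi\in BC^+$ with
$\phi\not\equiv u_0$ satisfies
$$ \phi\geq u_0\ \Longrightarrow\ T(\phi)<\infty,
   \qquad\qquad \phi\leq u_0\ \Longrightarrow\ T(\phi)=\infty. $$
Our main purpose is to give a simple proof of the characterization of these
solutions found in \cite{Q17}, which is Theorem~\ref{thm-strong} below.
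We reprove the other two theorems from the introduction of that paper as well,
and we keep its numbering.

Put $m:=2/(p-1)$, so that $0<m<n$, and
$$ p_{JL}:=\begin{cases}\ +\infty & \hbox{ if }n\leq10, \\
         1+4\frac{n-4+2\sqrt{n-1}}{(n-2)(n-10)} & \hbox{ if }n>10.
          \end{cases} $$
For $m<n-2$ define $L>0$ by $L^{p-1}=m(n-2-m)$; then $u_*(x):=L|x|^{-m}$
is a singular steady state. For $m\geq n-2$ put $L:=0$.
The first theorem locates the borderline among data decaying like $|x|^{-m}$.
It goes back to \cite{Nai12} for $p<p_{JL}$; for $p\geq p_{JL}$ see
\cite{GNW01,SPP}.

\begin{theorem} \label{thm-weak}
There is a constant $L^*=L^*(n,p)\in(0,\infty)$ such that the following holds
for all $u_0\in BC^+$.

\noindent{\rm(i)} If $u_0\leq L^*|x|^{-m}$ in $\R^n$, then $T(u_0)=\infty$.
If moreover $p<p_{JL}$, then $u(x,t)\leq Ct^{-1/(p-1)}$ for all $x\in\R^n$, $t>0$.

\noindent{\rm(ii)} If $\liminf_{|x|\to\infty}|x|^mu_0(x)>L^*$, then $T(u_0)<\infty$.

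\noindent{\rm(iii)} We have $L^*>L$ for $p<p_{JL}$, and $L^*=L$ for $p\geq p_{JL}$.
\end{theorem}

Let $X$ consist of the radial and radially nonincreasing functions in $BC^+$,
and let $\|\cdot\|:=\|\cdot\|_{L^1(\R^n)}+\|\cdot\|_{L^\infty(\R^n)}$.
The central result of \cite{Q17}, on which its constructions of strong
threshold solutions are based, reads as follows.

\begin{theorem} \label{thm-strong}
For $u_0\in X$ the following are equivalent.

\noindent{\rm(a)} The solution of \eqref{Fuj} is a strong threshold solution.

\noindent{\rm(b)} For every $\eps>0$ one can find $v_1,v_2\in X$ with
$$ \|u_0-v_1\|+\|u_0-v_2\|<\eps,\qquad T(v_1)=\infty,\qquad T(v_2)<\infty. $$
\end{theorem}

The only earlier proof known to us is the one in \cite[Section 3]{Q17}; the
recent paper \cite{QS25} still relies on it.
That proof combines the zero number with a mass inequality to compare
two radial solutions which intersect once.
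A chain of reductions then produces pairs with a single intersection,
and passes from special bumps at the origin to radial perturbations and
finally to general ones.

We compare solutions in a weaker order, that of mass concentration, in which
intersections play no role. A bump at the origin dominates in this order
every function of small norm $\|\cdot\|$, and any one-signed perturbation
contains such a bump after a short time. Theorem~\ref{thm-strong} follows
at once. Comparison of concentrations is a classical tool of symmetrization
theory, see \cite{Ban76,ALT90,Vaz05}. Its use for convex nonlinearities is due
to Bandle \cite{Ban76}, and it can fail for nonconvex ones \cite{ADHR}.
The version we need, Proposition~\ref{prop-conc}, is proved here in a few lines
and without rearrangements. The new point is that it makes the zero number
and the reductions unnecessary.
We retain from \cite{Q17} the short time shift. A radial majorant similar to
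our function $G$ below appears in \cite[proof of Corollary~1]{QS25}.

In the last theorem, the minimal weak solution with initial data $L^*|x|^{-m}$
is the increasing limit, as $M\to\infty$, of the solutions with initial data
$\min(M,L^*|x|^{-m})$.

\begin{theorem} \label{thm-strong2}
Let $p<p_{JL}$. The minimal weak solution $\tilde u$ with initial data
$L^*|x|^{-m}$ is global, and $\tilde u(x,t)=t^{-1/(p-1)}w(x/\sqrt t)$ for a
bounded radial function $w$. For every $t_0>0$, the initial data
$\tilde u(\cdot,t_0)$ generate a strong threshold solution.
\end{theorem}

The proofs of Theorems~\ref{thm-weak} and~\ref{thm-strong2} in \cite{Q17}
use the zero number, universal bounds for subcritical $p$, a uniqueness theorem
for singular self-similar profiles, and the theory of regular profiles from
\cite{Nai06,Nai12}. We need none of these. Instead we adapt two devices from
the study of extremal solutions of elliptic problems: the stability estimate
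of Crandall and Rabinowitz \cite{CR75}, and the averaging of two solutions
used by Martel \cite{Mar97}.

Section~\ref{sec-prel} recalls the local theory.
The complete proof of Theorem~\ref{thm-strong} is in Section~\ref{sec-strong}.
Section~\ref{sec-other} treats the other two theorems and is not needed for
Theorem~\ref{thm-strong}.

%------------------------------------------------------------------
\section{Preliminaries} \label{sec-prel}

We write $S(t)=e^{t\Delta}$, $B_r=\{|x|<r\}$, and $u^\phi(t)=u^\phi(\cdot,t)$
for the solution with initial data $\phi\in BC^+$.
The facts in this section are standard, see \cite{SPP}.

The solution $u^\phi$ is the unique locally-in-time bounded solution of
\begin{equation} \label{VC}
 u(t)=S(t)\phi+\int_0^tS(t-s)u(s)^p\,ds,
\end{equation}
and it can be continued as long as it stays bounded. The iterates
\begin{equation} \label{iter}
 a_0:=0,\qquad a_{j+1}(t):=S(t)\phi+\int_0^tS(t-s)a_j(s)^p\,ds
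\end{equation}
increase with $j$ and lie below every nonnegative solution of \eqref{VC}.
By monotone convergence they tend to $u^\phi$ for $t<T(\phi)$, and
$T(\phi)>t_0$ whenever they are uniformly bounded in $\R^n\times[0,t_0]$.

The set $X$ is closed under sums, products and positive powers.
It is also invariant under $S(t)$, because convolution preserves the class of
nonnegative radially nonincreasing functions.
Hence $\phi\in X$ implies $a_j(t)\in X$ and $u^\phi(t)\in X$.

Comparison with the ODE $y'=y^p$ shows that
\begin{equation} \label{inf}
 T(\phi)=\infty\quad\Longrightarrow\quad\inf\phi=0.
\end{equation}
It also gives, for each $K>0$, a time $\tau>0$ such that all solutions with
data bounded by $K$ exist and are bounded by $2K$ on $[0,\tau]$.
The difference of two of them solves $z_t-\Delta z=cz$ with
$0\leq c\leq p(2K)^{p-1}$. So $|z(\tau)|\leq CS(\tau)|z(0)|$, and
$z(\tau)\geq S(\tau)z(0)$ if $z(0)\geq0$. Thus, for $\phi,\psi\leq K$,
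\begin{gather}
 \|u^\phi(\tau)-u^\psi(\tau)\|\leq C\|\phi-\psi\|, \label{lip}\\
 u^\phi(\tau)<u^\psi(\tau)\ \hbox{ in }\R^n
   \quad\hbox{if }\phi\leq\psi,\ \phi\not\equiv\psi. \label{strict}
\end{gather}

%------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm-strong}} \label{sec-strong}

For bounded functions $f,g$ we write
$$ f\prec g\qquad\hbox{if}\qquad
   \int_{\R^n}(g-f)k\,dx\geq0\quad\hbox{for all }k\in X\cap L^1(\R^n). $$

\begin{proposition} \label{prop-conc}
If $f\in X$, $g\in BC^+$ and $f\prec g$, then $T(f)\geq T(g)$.
\end{proposition}

\begin{proof}
Let $b:=u^g$, and let $a_j$ be the iterates \eqref{iter} with $\phi=f$.
We show by induction that $a_j(t)\prec b(t)$ for all $t<T(g)$.
This is clear for $j=0$. Assume it for some $j$, and let $k\in X\cap L^1$.
The symmetry of $S(t)$ and the convexity inequality
$b^p-a_j^p\geq pa_j^{p-1}(b-a_j)$ give
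$$\begin{aligned}
\int_{\R^n}(b-a_{j+1})(t)\,k\,dx
 \geq{}&\int_{\R^n}(g-f)\,S(t)k\,dx\\
 &+p\int_0^t\!\!\int_{\R^n}(b-a_j)(s)\,\bigl[a_j(s)^{p-1}S(t-s)k\bigr]\,dx\,ds.
\end{aligned}$$
Both $S(t)k$ and the function in square brackets belong to $X\cap L^1$.
So the right-hand side is nonnegative, which completes the induction.

Letting $k$ approximate the Dirac mass, we obtain
$\|a_j(t)\|_\infty=a_j(0,t)\leq b(0,t)$.
Hence the $a_j$ are uniformly bounded on $[0,t_0]$ for every $t_0<T(g)$.
\end{proof}

\begin{lemma} \label{lem-bump}
Let $h\in BC^+$ and $h(0)>0$. Then $e\prec h$ whenever $\|e\|$ is small enough.
\end{lemma}

\begin{proof}
Choose $\delta,\rho>0$ with $h\geq\delta$ in $B_\rho$.
If $\|e\|\leq\delta\min(1,|B_\rho|)$, then
$$ \int_{B_r}e\,dx\leq\|e\|\min(|B_r|,1)\leq\delta\min(|B_r|,|B_\rho|)
   \leq\int_{B_r}h\,dx\qquad\hbox{for all }r>0. $$
Each $k\in X\cap L^1$ equals $\int_0^\infty{\bf 1}_{\{k>\lambda\}}\,d\lambda$,
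and the sets $\{k>\lambda\}$ are centered balls or empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-strong}]
(b)$\Rightarrow$(a).
Fix $\phi\in BC^+$, $\phi\not\equiv u_0$, and take $\tau$ from
Section~\ref{sec-prel} with $K=1+\|u_0\|_\infty+\|\phi\|_\infty$.
For $\eps\in(0,1)$ let $v_1,v_2$ be as in (b), and put
$$ U:=u^{u_0}(\tau),\qquad F:=u^\phi(\tau),\qquad V_i:=u^{v_i}(\tau). $$
Then $U$ and $F$ do not depend on $\eps$, and $U,V_i\in X$.
Moreover $T(V_1)=\infty$, $T(V_2)<\infty$, and $\|V_i-U\|\leq C\eps$
by \eqref{lip}.

Let $\phi\geq u_0$. Then $F>U$ by \eqref{strict}.
For small $\eps$, Lemma~\ref{lem-bump} gives $V_2-U\prec F-U$, that is,
$V_2\prec F$. By Proposition~\ref{prop-conc}, $T(F)\leq T(V_2)<\infty$.
Hence $T(\phi)<\infty$.

Let $\phi\leq u_0$. Then $F<U$.
By \eqref{inf}, $\inf U\leq\inf V_1+C\eps=C\eps$ for every $\eps$, so $U$ and
$F$ vanish at infinity. Thus $F$ attains its maximum $M$, and $M<U(0)$.
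The function $G:=\min(U,M)\in X$ satisfies $F\leq G\leq U$ and $G(0)<U(0)$.
For small $\eps$, Lemma~\ref{lem-bump} gives $U-V_1\prec U-G$, that is,
$G\prec V_1$. Therefore $T(F)\geq T(G)\geq T(V_1)=\infty$.
Hence $T(\phi)=\infty$.

(a)$\Rightarrow$(b).
We have $u_0\not\equiv0$, since positive global solutions exist.
So $T(u_0/2)=\infty$, and $u_0$ vanishes at infinity by \eqref{inf}.
For $0<\delta<u_0(0)/2$, the functions
$$ v_1:=\min(u_0,u_0(0)-\delta),\qquad v_2:=u_0+\delta(1-|x|)_+ $$
belong to $X$, and (a) gives $T(v_1)=\infty$ and $T(v_2)<\infty$.
They differ from $u_0$ by at most $\delta$, and only in a ball independent
of $\delta$. So (b) holds.
\end{proof}

\begin{remark} \rm
The proof of (b)$\Rightarrow$(a) does not use any symmetry of $v_1$.
Also, \eqref{lip} holds with $\|\phi-\psi\|_{L^1}$ on the right.
So it suffices that $v_1,v_2$ stay uniformly bounded and approach $u_0$ in the
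$L^1$ distance.
\end{remark}

%------------------------------------------------------------------
\section{Proofs of Theorems~\ref{thm-weak} and~\ref{thm-strong2}} \label{sec-other}

Let $u_{\ell,M}$ be the solution with initial data
$\Phi_{\ell,M}:=\min(M,\ell|x|^{-m})$. Since
\begin{equation} \label{scal}
 u_{\ell,\lambda^mM}(x,t)=\lambda^mu_{\ell,M}(\lambda x,\lambda^2t),\qquad\lambda>0,
\end{equation}
global existence of $u_{\ell,M}$ does not depend on $M>0$.
As in \cite{Q17}, we define
$$ L^*:=\sup\{\ell\geq0:\ T(\Phi_{\ell,1})=\infty\}. $$

Every global solution with initial data in $X$ satisfies
\begin{equation} \label{C0}
 u(x,t)\leq C_0|x|^{-m},\qquad C_0=C_0(n,p).
\end{equation}
We recall the argument, which is due to Weissler \cite{Wei81}.
By Jensen's inequality, $h(\sigma):=[S(|x|^2-\sigma)u(t+\sigma)](0)$ satisfies
$h'\geq h^p$ on $(0,|x|^2)$. Hence $h(0)\leq C|x|^{-m}$.
On the other hand, $h(0)\geq c(n)u(x,t)$ by radial monotonicity.
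This proves \eqref{C0}, and in particular $L^*\leq C_0$.

Fatou's lemma shows that, for $\phi\geq0$,
\begin{equation} \label{Fatou}
 \liminf_{|x|\to\infty}|x|^m[S(1)\phi](x)\geq\liminf_{|x|\to\infty}|x|^m\phi(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-weak}{\rm(ii)}]
Assume that $u$ is global and $\liminf|x|^mu_0>\ell>L^*$.
Since $u(1)\geq S(1)u_0>0$, \eqref{Fatou} gives $u(1)\geq\Phi_{\ell,M}$ for small $M$.
Then $u_{\ell,M}$ is global, a contradiction.
\end{proof}

The rescaled solution $v(y,s):=e^{ms/2}u(e^{s/2}y,e^s-1)$ satisfies
$v(\cdot,0)=u_0$ and
\begin{equation} \label{eqv}
 v_s=\A v+v^p,\qquad \A:=\Delta+\tfrac12\,y\cdot\nabla+\tfrac m2 .
\end{equation}
The bound \eqref{C0} passes from $u$ to $v$.
By comparison, $T(W)=\infty$ for every $W\in BC^+\cap C^2$ with $\A W+W^p\leq0$.
Put $\langle y\rangle:=(1+|y|^2)^{1/2}$.

\begin{lemma} \label{lem-super}
Let $W\in C^2(\R^n)$ satisfy $0<W\leq C\langle y\rangle^{-m}$ and
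$\A W+W^p<0$ everywhere. Then $\liminf_{|y|\to\infty}|y|^mW(y)<L^*$.
\end{lemma}

\begin{proof}
We have
$\A\langle y\rangle^{-k}=\frac{m-k}2\langle y\rangle^{-k}+O(\langle y\rangle^{-k-2})$.
So $W_\eps:=W+\eps(\langle y\rangle^{-m}+\langle y\rangle^{-m-1})$, $0<\eps<1$,
satisfies
$$ \A W_\eps+W_\eps^p\leq\A W+W^p
  +\eps\bigl(C\langle y\rangle^{-m-2}-\tfrac12\langle y\rangle^{-m-1}\bigr). $$
The right-hand side is negative outside a ball independent of $\eps$, and also
inside that ball if $\eps$ is small.
Thus $T(W_\eps)=\infty$, and Theorem~\ref{thm-weak}(ii) gives
$\liminf|y|^mW+\eps\leq L^*$.
\end{proof}

Since $\A e^{-|y|^2/4}=\frac{m-n}2e^{-|y|^2/4}$, the lemma applies to a small
multiple of this Gaussian. Hence $L^*>0$.

With $\theta:=\sqrt{p/(p-1)}$, the definition of $p_{JL}$ is equivalent to
\begin{equation} \label{JL}
 p<p_{JL}\quad\Longleftrightarrow\quad n<2+4\theta^2+4\theta .
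\end{equation}

\begin{lemma} \label{lem-bound}
Let $p<p_{JL}$, and let $v$ be the rescaling of a global solution with initial
data in $X$. If $v_s\geq0$ and $v_s\not\equiv0$, then $v\leq C(n,p)$.
\end{lemma}

\begin{proof}
The function $Z:=v_s$ solves $Z_s=\A Z+pv^{p-1}Z$, so it is positive for all
large $s$. It suffices to bound $V:=v(\cdot,s_0)$ for large $s_0$.
Since $v_s\geq0$ and $y\cdot\nabla V\leq0$, we have
\begin{equation} \label{sub}
 -\Delta V\leq V^p+\tfrac m2V.
\end{equation}

The principal Dirichlet eigenvalue of $-\A-pV^{p-1}$ in $B_1$ is positive.
Otherwise a small multiple of the positive eigenfunction would be a subsolution
lying below $Z$ for all $s\geq s_0$, contradicting \eqref{C0}.
As $e^{|y|^2/8}\A e^{-|y|^2/8}=\Delta-\frac{|y|^2}{16}-\frac n4+\frac m2$,
it follows that
\begin{equation} \label{stab}
 p\int_{B_1}V^{p-1}\xi^2\leq\int_{B_1}\bigl(|\nabla\xi|^2+n\xi^2\bigr),
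 \qquad\xi\in H^1_0(B_1).
\end{equation}

By \eqref{JL} we can choose $\gamma\in(1,p+\sqrt{p^2-p})$ so that
$q:=p-1+2\gamma>n(p-1)/2$. Note that $\gamma^2/(2\gamma-1)<p$.
The function $\zeta:=(V-C_0)_+$ vanishes on $\partial B_1$.
Taking $\xi=\zeta^\gamma$ in \eqref{stab} and testing \eqref{sub} with
$\zeta^{2\gamma-1}$, we get
$$ p\int_{B_1}\zeta^q\leq\frac{\gamma^2}{2\gamma-1}
  \int_{B_1}\bigl(V^p+\tfrac m2V\bigr)\zeta^{2\gamma-1}+n\int_{B_1}\zeta^{2\gamma}. $$
Since $V\leq\zeta+C_0$, Young's inequality yields $\int_{B_1}V^q\leq C$.
By monotonicity, $V(r)\leq Cr^{-n/q}$ for $r=|y|\leq1$.
Now \eqref{sub} gives $-\Delta V\leq CV(0)r^{-\beta}$ in $B_1$, where
$\beta:=n(p-1)/q<\min(2,n)$.
Integrating twice, we find $V(r)\geq V(0)(1-Cr^{2-\beta})$.
So $V(0)\leq2V(r_0)\leq2C_0r_0^{-m}$ for some $r_0=r_0(n,p)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weak}{\rm(i)} for $p<p_{JL}$ and of
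Theorem~\ref{thm-strong2}]
Let $0<\ell<L^*$. By \eqref{scal}, the rescaled solution with initial data
$u_{\ell,1}(1)$ is $v(y,s)=u_{\ell,e^{ms/2}}(y,1)$, which is strictly increasing
in $s$. Lemma~\ref{lem-bound} and \eqref{scal} give
$u_{\ell,M}\leq Ct^{-m/2}$ for all $M$, with $C=C(n,p)$. By monotone convergence,
$$ \tilde u:=\sup\{u_{\ell,M}:\ \ell<L^*,\ M>0\}\leq Ct^{-m/2} $$
solves \eqref{VC} with $\phi=L^*|x|^{-m}$.
If $u_0\in BC^+$ and $u_0\leq L^*|x|^{-m}$, then the iterates \eqref{iter} for
$u_0$ lie below $\tilde u$, and hence so does $u^{u_0}$.
This proves Theorem~\ref{thm-weak}(i).
It also shows that $u_{L^*,M}\nearrow\tilde u$, so $\tilde u$ is the minimal
weak solution.

By \eqref{scal}, $\tilde u(x,t)=t^{-m/2}w(x/\sqrt t)$ with $w$ bounded.
By parabolic regularity, $w\in X$ is a classical steady state of \eqref{eqv}.
Since $w\geq S(1)(L^*|x|^{-m})$, we have $w>0$, and $\liminf|y|^mw\geq L^*$
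by \eqref{Fatou}. In view of scaling, it remains to show that $w$ generates a
strong threshold solution. We apply Theorem~\ref{thm-strong} with $v_1=w$,
and construct $v_2$ in three steps.

\smallskip
{\it Step 1. Equation \eqref{eqv} has no steady state $W\in X$ with $W\geq w$,
$W\not\equiv w$.}
Such a $W$ would satisfy \eqref{C0}, and $W>w$ by the strong maximum principle.
By strict convexity, Lemma~\ref{lem-super} would apply to $(W+w)/2$.
This contradicts $\liminf|y|^mw\geq L^*$.

\smallskip
{\it Step 2. Blow-up.}
For $\alpha>w(0)$, let $w_\alpha(r)$ be the radial solution of
$\A w_\alpha+w_\alpha^p=0$ with $w_\alpha(0)=\alpha$, $w_\alpha'(0)=0$.
As long as it is positive we have $(r^{n-1}e^{r^2/4}w_\alpha')'<0$,
so it decreases and continues to exist.
By Step 1, it meets $w$ at a first radius $r_\alpha$.
Define $f_\alpha\in X$ to be $w_\alpha$ in $B_{r_\alpha}$ and $w$ elsewhere.

Suppose that $T(f_\alpha)=\infty$, and let $v$ be the corresponding rescaled
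solution. Then $v\geq w$, and comparison in $B_{r_\alpha}$ gives $v\geq w_\alpha$
there. So $v(\cdot,s)\geq v(\cdot,0)$ for all $s>0$, which implies $v_s\geq0$.
Either $v$ is stationary or Lemma~\ref{lem-bound} applies; in both cases $v$ is
bounded. Hence $v$ converges to a steady state $W\in X$ with $W\geq f_\alpha$,
contrary to Step 1. Thus $T(f_\alpha)<\infty$.

\smallskip
{\it Step 3. $\|f_\alpha-w\|\to0$ as $\alpha\to w(0)$.}
Fix $R$ with $3(n+1)R^{-2}+p(2w(R))^{p-1}<\frac12$.
As $\alpha\to w(0)$, we have $w_\alpha\to w$ uniformly on $[0,R]$, so we may
assume $w_\alpha(R)\leq2w(R)$.
For $R<r<r_\alpha$, the function $d:=f_\alpha-w\geq0$ solves $\A d+cd=0$
with $c\leq p(2w(R))^{p-1}$, while
$$ (\A+c)r^{-n-1}=\bigl(3(n+1)r^{-2}-\tfrac{n+1-m}2+c\bigr)r^{-n-1}<0. $$
Since $d=0$ for $r\geq r_\alpha$, the maximum principle gives
$d(r)\leq d(R)(R/r)^{n+1}$ for all $r\geq R$.
Hence $\|d\|\leq C\max_{[0,R]}d\to0$, and we can take $v_2=f_\alpha$.
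\end{proof}

The barriers used for $p\geq p_{JL}$ in the last proof are of a familiar type,
cf.~\cite{GV97,GNW01,PY03}.

\begin{proof}[Proof of Theorem~\ref{thm-weak}{\rm(iii)}, and of {\rm(i)} for
$p\geq p_{JL}$]
If $m\geq n-2$, then $p<p_{JL}$ and $L=0<L^*$. So let $m<n-2$.
The functions $b_\eps:=L(\eps+|x|^2)^{-m/2}$ satisfy $-\Delta b_\eps\geq b_\eps^p$
and increase to $u_*$ as $\eps\to0$.
If $\ell<L$, then $\Phi_{\ell,M}\leq b_\eps$ for small $\eps$. Hence
\begin{equation} \label{below}
 L^*\geq L,\qquad\hbox{and}\qquad u_{\ell,M}\leq u_*\quad\hbox{for }\ell<L.
\end{equation}

Suppose that $p<p_{JL}$ and $L^*=L$. Then $w\leq u_*$ by \eqref{below}.
For $M>w(0)$ we therefore have $\Phi_{L,M}\geq w$ and $\Phi_{L,M}\not\equiv w$.
But $T(\Phi_{L,M})=\infty$ by (i), contradicting Theorem~\ref{thm-strong2}.
So $L^*>L$.

From now on let $p\geq p_{JL}$ and $\kappa:=(n-2)/2$.
By \eqref{JL}, $\kappa\geq2\theta^2+2\theta$. Since $2\theta^2=m+2$, this gives
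$$ \kappa>m,\qquad \kappa^2-pL^{p-1}=(\kappa-2\theta^2)^2-4\theta^2\geq0. $$
For $\delta>0$, the function $g:=(u_*-\delta|x|^{-\kappa})_+$ is thus bounded.
By convexity, $\Delta g+g^p\geq\delta(\kappa^2-pL^{p-1})|x|^{-\kappa-2}\geq0$
wherever $g>0$.

Suppose that $L<\lambda L<L^*$. Then $\lambda g$ is a subsolution, and it lies
below $\Phi_{\lambda L,M}$ for large $M$.
Letting $\delta\to0$, we see that $U:=\sup_Mu_{\lambda L,M}$ satisfies
$\lambda u_*\leq U\leq C_0|x|^{-m}$.
By \eqref{VC} and Fatou's lemma, $U_\infty:=\liminf_{t\to\infty}U(\cdot,t)$ satisfies
$$ U_\infty\geq\int_0^\infty S(\sigma)U_\infty^p\,d\sigma=(-\Delta)^{-1}U_\infty^p. $$
Since $(-\Delta)^{-1}u_*^p=u_*$, iteration gives $U_\infty\geq\lambda^{p^j}u_*$
for all $j$, which is impossible. So $L^*=L$.

To prove (i), it suffices to show that $u:=u_{L,M}$ is global for every $M$.
Assume that its existence time $T$ is finite, and fix $\rho>0$ with $L\rho^{-m}>M$.
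By \eqref{below} and continuous dependence, $u_*-u\geq0$.
This difference is a supersolution of the heat equation for $x\neq0$, and it
is initially positive on $\partial B_\rho$.
Comparison with a solution of the Dirichlet problem for the heat equation in an
annulus around $\partial B_\rho$ gives $u\leq u_*-\delta$ on
$\partial B_\rho\times[0,T)$ for some $\delta>0$.
For small $\eps$ we then have $u\leq b_\eps$ on the parabolic boundary of
$B_\rho\times[0,T)$, and therefore inside.
So $\|u(t)\|_\infty=u(0,t)\leq b_\eps(0)$ for $t<T$, a contradiction.
\end{proof}

%------------------------------------------------------------------
\end{document}
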